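\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Sec}{\operatorname{Sec}}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sectional genus and apparent double points]
{Sectional genus and apparent double points\\ of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subseteq\pp^N$ be a smooth projective variety of dimension $n$, degree $d$ and sectional genus $g$ which is not secant defective. We prove that $X$ has at least $c_n(g+d-1)$ apparent double points, for an explicit constant $c_n>0$. This linear bound has the optimal order in every dimension. We deduce a lower bound of order $d^{1+1/n}$, and corresponding bounds for the entry loci of secant defective varieties. The proof estimates the slopes of the normal bundle of $X$ along the curve of secants meeting a general line.
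\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X\subseteq\pp^N$ be a smooth irreducible complex projective variety of dimension $n\ge1$, degree $d$ and sectional genus $g$. Suppose that its secant variety $\Sec(X)$ has the expected dimension $2n+1$. The \emph{number of apparent double points} $\nu(X)$ is the number of unordered pairs of points of $X$ identified by a general linear projection to $\pp^{2n}$.

For a non-degenerate curve, the genus formula and the bound of Halphen and Castelnuovo give
\begin{equation}\label{curves}
\nu(X)=\binom{d-1}{2}-g\ \ge\ \Big\lfloor\frac{(d-1)^2}{4}\Big\rfloor .
\end{equation}
In particular, the genus is at most linear in $\nu(X)$.

In higher dimension, Severi's double point formula writes $2\nu(X)$ as $d^2$ minus a sum of non-negative projective characters. It gives an upper bound at once. Lower bounds are harder, because the subtracted terms can cancel $d^2$ completely, as they do for every smooth $n$-fold in $\pp^{2n}$. Much of the literature concerns the case $\nu(X)=1$. Such surfaces were classified by Severi and Russo \cite{Sev,Rus}, and such threefolds by Ciliberto, Mella and Russo \cite{CMR}. Edge \cite{Edge} gave examples in every dimension. For arbitrary $n$, Ciliberto and Russo \cite{CR} proved the sharp inequality $\deg\Sec(X)\ge\binom{s+2}{2}$, where $s$ is the codimension of $\Sec(X)$ in the span of $X$. This bounds $\nu(X)$ from below, but the bound does not grow with $d$ or $g$.

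We address the problem of extending \eqref{curves} to higher dimension: how fast must $\nu(X)$ grow with the sectional genus and with the degree? Put $c_n=8^{-(n+1)^2}$. Our main result is the following.

\begin{introthm}\label{main}
Let $X\subseteq\pp^N$ be a smooth projective variety of dimension $n\ge1$, degree $d$ and sectional genus $g$, with $\dim\Sec(X)=2n+1$. Then
\begin{itemize}
\item[$(1)$] $\nu(X)\ge c_n\,(g+d-1)$;
\item[$(2)$] $\nu(X)\ge \frac18c_n\,d^{\,1+1/n}$.
\end{itemize}
\end{introthm}

Part (1) settles the order of growth in the sectional genus: by Proposition \ref{sharp}, no superlinear function of $g$ can replace the right-hand side, in any dimension. Part (2) is only a partial answer for the degree. By \eqref{curves} one expects the exponent $2$, and we do not prove that for $n\ge2$. The constants are far from optimal.

The theorem extends to secant defective varieties. For general $z\in\Sec(X)$, let $\Sigma_z\subseteq X$ be the \emph{entry locus}, the closure of the set of points of $X$ lying on a secant line through $z$.

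\begin{introthm}\label{entry}
Let $X\subseteq\pp^N$ be a non-degenerate smooth projective variety of dimension $n\ge 1$, codimension at least two, degree $d$ and sectional genus $g$. Write $\dim\Sec(X)=n+k+1$, so that $1\le k\le n$. Then
\[
\deg\Sec(X)\cdot\deg\Sigma_z\ \ge\ c_k\cdot\max\Big\{2(g+d-1),\ \tfrac14d^{\,1+1/k}\Big\}.
\]
\end{introthm}

Here the constant and the exponent depend only on $k$. In particular, when the secant lines fill $\pp^N$, they depend only on the codimension.

We outline the proof. Project $X$ isomorphically to $\pp^{2n+1}$, and let $\Gamma$ be the curve of ordered pairs of points of $X$ whose secant line meets a general line $\ell$. It covers $\ell$ with degree $2\nu(X)$. There are three steps.
\begin{itemize}
\item[(i)] We embed $\Gamma$ in a $\pp^1$-bundle over $X\times\ell$, with normal bundle a twist of the pull-back of the normal bundle of $X$. Counting sections along $\Gamma$ bounds $\nu(X)/d$ from below in terms of the slopes of this bundle.
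\item[(ii)] The involution exchanging the two points has a fixed point for each tangent space of $X$ meeting $\ell$. Together with Terracini's lemma, this bounds every slope from below.
\item[(iii)] The two pull-backs of the ramification divisor $K_X+(n+1)H$ agree on the diagonal. Together with Siu's inequality, this shows that either one slope is large, or $\nu(X)$ is comparable with the same number for a hyperplane section.
\end{itemize}

The count of sections in (i) is a known technique. It goes back to Hartshorne \cite{Har}, and appears in the work of Bost \cite{Bost} and Ottem \cite{Ott}. For the use of the ramification divisor and the Hodge inequalities to bound projective characters, see Zak \cite{Zak}.

The paper is organized as follows. In \S\ref{prelim} we recall the double point formula and some inequalities for nef divisors. Steps (i) and (ii) are carried out in \S\ref{curve}, and step (iii) in \S\ref{ram}. We prove Theorems \ref{main} and \ref{entry} in \S\ref{proofs}, and discuss sharpness in \S\ref{sharpness}.

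\section{Preliminaries}\label{prelim}

We work over $\mathbb C$. Varieties are irreducible, and projective bundles parametrize one-dimensional subspaces.

\subsection{The ruled join and the double point formula}

The material in this subsection is classical; see \cite{FOV} and \cite[\S9.3]{Ful}.

Let $X\subseteq\pp(V)$ be smooth of dimension $n\ge1$ and degree $d\ge2$, with hyperplane class $H$. Let $\widehat T\subseteq V\otimes\oo_X$ be the rank $n+1$ bundle of affine tangent spaces, and put
\[
Q=(V\otimes\oo_X)/\widehat T=N_{X/\pp(V)}(-1),\qquad L=c_1(Q)=K_X+(n+1)H.
\]
The bundle $Q$ is globally generated. Hence $L$ is nef, and the numbers
\[
\omega_k=c_k(Q)\cdot H^{n-k}\qquad(0\le k\le n)
\]
are non-negative. We have $\omega_0=d$, and $\omega_1=2(g+d-1)\ge d$ by adjunction. The $\omega_k$ are unchanged by an isomorphic projection. For $k<n$, they are also unchanged by passing to a general hyperplane section.

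Consider the $\pp^1$-bundle
\[
J=\pp\big(p_1^*\oo_X(-1)\oplus p_2^*\oo_X(-1)\big)\longrightarrow X\times X .
\]
Its points are triples $(x,y,[u:w])$, where $u$ and $w$ are vectors on the lines $x,y\subseteq V$. Let $h=c_1(\oo_J(1))$, which is nef. A subscript $i\in\{1,2\}$ on a divisor or bundle denotes its pull-back from the $i$-th factor. The push-forward of $h^{m+1}$ to $X\times X$ is
\begin{equation}\label{push}
\sum_{i+j=m}H_1^iH_2^j .
\end{equation}

The zero scheme of the section $u-w$ of $V\otimes\oo_J(1)$ is the smooth subvariety
\[
\Delta=\{x=y,\ u=w\}\simeq X.
\]
The derivative of this section identifies $N_{\Delta/J}$ with $\widehat T(1)$. Let $\widetilde J$ be the blow-up of $J$ along $\Delta$, with exceptional divisor $G=\pp(\widehat T)$. The section $u-w$ defines a morphism
\[
\sigma\colon\widetilde J\longrightarrow\pp(V),\qquad \xi:=\sigma^*c_1(\oo(1))=h-G,
\]
with image $\Sec(X)$. On $G$ the two projections to $X$ agree, $h$ is the pull-back of $H$, and $\xi$ is the tautological class of $\pp(\widehat T)$.

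Exchanging the factors gives an involution $\iota$ of $\widetilde J$ with $\sigma\circ\iota=\sigma$. On $J$ it fixes $\Delta$ and acts by $-1$ on $N_{\Delta/J}$. Therefore $\iota$ fixes $G$ pointwise.

\begin{lemma}\label{dpf}
For $0\le k\le n$, put $\delta_k=h^{n-k}\xi^{n+k+1}$. Then
\[
\delta_k=d^2-\omega_0-\dots-\omega_k .
\]
A general $k$-dimensional linear section $X_k$, with $k\ge1$, satisfies $\dim\Sec(X_k)=2k+1$ if and only if $\delta_k>0$. In that case $\delta_k=2\nu(X_k)$.
\end{lemma}

\begin{proof}
Since $h^{n+1}\cdot G=0$, the number $\delta_{-1}:=h^{n+1}\xi^n$ equals $h^{2n+1}=d^2$. The class $\xi^{n+k}$ on $G$ pushes forward to the degree $k$ part of $c(\widehat T)^{-1}=c(Q)$. Hence
\[
\delta_{k-1}-\delta_k=h^{n-k}\xi^{n+k}\cdot G=\omega_k ,
\]
which proves the formula.

The number $\delta_n=\xi^{2n+1}$ is positive exactly when $\dim\Sec(X)=2n+1$. It then counts the ordered pairs of distinct points whose secant line meets a general linear space of codimension $2n+1$, so it equals $2\nu(X)$. The same applies to $X_k$, which has the same $\omega_0,\dots,\omega_k$ as $X$.
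\end{proof}

\subsection{Inequalities for nef divisors}

We use three standard facts on a smooth projective variety of dimension $m$. First, if $D$ is nef and $H$ is ample, the Hodge inequalities \cite[\S1.6]{Laz} give
\begin{equation}\label{hodge}
(D^aH^{m-a})\,(H^m)^{a-1}\le(DH^{m-1})^a\qquad(1\le a\le m).
\end{equation}
Second, a nef vector bundle $E$ satisfies, by \cite[Corollary 2.6]{DPS},
\begin{equation}\label{chern}
c_k(E)\,H^{m-k}\le c_1(E)^kH^{m-k}.
\end{equation}
Third, Siu's inequality \cite[Theorem 2.2.15]{Laz} says that the difference $B-A$ of two nef $\mathbb Q$-divisors is big whenever $B^m>m\,B^{m-1}A$. Rescaling $B$ and intersecting with $C^{m-1}$, we obtain
\begin{equation}\label{siu}
(B^m)\,(AC^{m-1})\le m\,(B^{m-1}A)\,(BC^{m-1})
\end{equation}
for all nef $\mathbb Q$-divisors $A,B,C$. This is a case of the reverse Khovanskii--Teissier inequality; see \cite{LX}.

We also need the following quantitative form of the count of sections used in \cite{Har,Bost,Ott}. The \emph{slopes} of a vector bundle on a curve are the slopes of its Harder--Narasimhan factors, each repeated according to its rank.

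\begin{lemma}\label{volume}
Let $M$ be a smooth projective variety of dimension $s+1$. Let $\Gamma\subseteq M$ be a smooth irreducible curve whose normal bundle $\mathcal N$ has slopes $\mu_1,\dots,\mu_s>0$. Then every nef $\mathbb Q$-divisor $B$ on $M$ satisfies
\[
(B^{s+1})\,\mu_1\cdots\mu_s\le(B\cdot\Gamma)^{s+1}.
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is integral. Put $b=B\cdot\Gamma$. Filtering by the order of vanishing along $\Gamma$ gives
\[
h^0(M,mB)\le\sum_{k\ge0}h^0\big(\Gamma,S^k\mathcal N^\vee\otimes\oo_\Gamma(mB)\big).
\]
A semistable bundle of rank $\rho$ and slope $\mu$ has no nonzero sections if $\mu<0$. If $\mu\ge0$, subtracting $\lfloor\mu\rfloor+1$ points shows that it has $h^0\le\rho(\mu+1)$. Tensor products and symmetric powers of semistable bundles are semistable \cite[\S6.4]{Laz}. So the Harder--Narasimhan filtration of $\mathcal N$ induces filtrations of the $S^k\mathcal N^\vee$ with semistable factors, and
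\[
h^0(M,mB)\le\sum_{\substack{\alpha\in\mathbb Z_{\ge0}^s\\ \sum\alpha_i\mu_i\le mb}}\Big(mb-\sum_i\alpha_i\mu_i+1\Big)
=\frac{(mb)^{s+1}}{(s+1)!\,\mu_1\cdots\mu_s}+O(m^s).
\]
Since $B$ is nef, the left-hand side is $(B^{s+1})\,m^{s+1}/(s+1)!+O(m^s)$.
\end{proof}

\section{The curve of secants meeting a line}\label{curve}

The aim of this section is Proposition \ref{key}, which bounds $\delta_n$ in terms of the degree of $L$ on a single curve.

\begin{notation}\label{setup}
Assume that $\dim V=2n+2$ and $\Sec(X)=\pp(V)$. Let $\ell\subseteq\pp(V)$ be a general line, and put $\Gamma=\sigma^{-1}(\ell)$. The line $\ell$ is disjoint from $X$. By Bertini's theorems, $\Gamma$ is a smooth irreducible curve meeting $G$ transversally. It is invariant under $\iota$, its class is $\xi^{2n}$, and
\[
h\cdot\Gamma=\delta_{n-1},\qquad \xi\cdot\Gamma=\delta_n>0,\qquad G\cdot\Gamma=\omega_n=\delta_{n-1}-\delta_n .
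\]
The bundle $Q$ now has rank $n+1$.
\end{notation}

\begin{lemma}\label{embedding}
Let $M=\pp\big(\oo_X(-1)\oplus\oo_\ell(-1)\big)$, a $\pp^1$-bundle over $X\times\ell$. There is an embedding $\Gamma\subseteq M$ under which $\oo_M(1)$ and $\oo_\ell(1)$ restrict to $h$ and $\xi$, and
\[
N_{\Gamma/M}\simeq Q_2\otimes\oo(\xi)\big|_\Gamma .
\]
\end{lemma}

\begin{proof}
Let $M_0=\pp(\oo_X(-1)\oplus V\otimes\oo_X)$, with points $(x,[u:w])$, where now $w\in V$ is arbitrary. On the open set $\{w\ne0\}$, the map $(x,[u:w])\mapsto[w]$ is a smooth morphism to $\pp(V)$ which pulls $\oo(1)$ back to $\oo_{M_0}(1)$. The preimage of $X$ is $J^\circ=J\cap\{w\ne0\}$. Hence $J^\circ$ is a locally closed submanifold of $M_0$ with normal bundle $Q_2\otimes\oo(h)$.

In the coordinates $u$ and $v=u-w$, the subvariety $\Delta\subseteq J^\circ$ is the section $\{v=0\}$ of $M_0\to X$. The blow-up of $M_0$ along $\Delta$ is therefore
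\[
\widetilde M_0=\pp\big(\oo_X(-1)\oplus\oo_{\pp(V)}(-1)\big)\longrightarrow X\times\pp(V).
\]
The strict transform of $J^\circ$ is $\widetilde J^\circ=\widetilde J\cap\{w\ne0\}$, and the projection to $\pp(V)$ restricts to $\sigma$ on it. Since the center lies in $J^\circ$, the normal bundle of $\widetilde J^\circ$ in $\widetilde M_0$ is
\[
Q_2\otimes\oo(h-G)=Q_2\otimes\oo(\xi);
\]
see \cite[B.6.10]{Ful}.

The map $\sigma$ sends $\{w=0\}$ into $X$, which is disjoint from $\ell$. Thus $\Gamma\subseteq\widetilde J^\circ$. Finally, $M$ is the preimage of $\ell$ in $\widetilde M_0$, and it meets $\widetilde J^\circ$ transversally along $\Gamma$. The assertions follow.
\end{proof}

The next lemma uses the hypothesis on the secant variety to make this normal bundle positive.

\begin{lemma}\label{slopes}
Every nonzero quotient bundle of $Q_2|_\Gamma$ has slope at least $\omega_n/2$.
\end{lemma}

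\begin{proof}
Let $E$ be a quotient bundle of rank $a$, and consider the subbundles
\[
A=E^\vee\subseteq Q_2^\vee|_\Gamma,\qquad A'=\iota^*A\subseteq Q_1^\vee|_\Gamma
\]
of $V^\vee\otimes\oo_\Gamma$. Both have degree $-\deg E$.

By Terracini's lemma, $\widehat T_x+\widehat T_y=V$ for general $x,y\in X$. Since $\ell$ is general, this holds at the general point of $\Gamma$. The annihilators of $\widehat T_x$ and $\widehat T_y$ then meet only in zero. Hence the sum map
\[
\phi\colon A\oplus A'\longrightarrow V^\vee\otimes\oo_\Gamma
\]
is generically injective.

Each of the $\omega_n$ points of $G\cap\Gamma$ is fixed by $\iota$. At such a point, the fibers of $A$ and $A'$ are the same subspace of $V^\vee$. So $\phi$ has a kernel of dimension $a$ there, and $\bigwedge^{2a}\phi$ vanishes to order at least $a$. We obtain a nonzero map
\[
\det A\otimes\det A'\otimes\oo_\Gamma(aG)\longrightarrow\textstyle\bigwedge^{2a}V^\vee\otimes\oo_\Gamma .
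\]
Its source has non-positive degree, that is, $-2\deg E+a\,\omega_n\le0$.
\end{proof}

\begin{proposition}\label{key}
In the situation of Notation \ref{setup}, suppose that $\delta_n\le\delta_{n-1}/2$. Then
\[
\delta_n\ \ge\ \frac{d}{2^{3n+2}}\cdot\frac{L_2\cdot\Gamma}{\delta_{n-1}} .
\]
\end{proposition}

\begin{proof}
Let $\mu_1\ge\dots\ge\mu_{n+1}$ be the slopes of $N_{\Gamma/M}$. The hypothesis gives $\omega_n\ge\delta_{n-1}/2$. Since $\xi\cdot\Gamma>0$, Lemmas \ref{embedding} and \ref{slopes} give
\[
\mu_{n+1}\ge\frac{\delta_{n-1}}4>0,\qquad \mu_1\ge\frac{\deg Q_2|_\Gamma}{n+1}=\frac{L_2\cdot\Gamma}{n+1}.
\]

Write $h$ and $\xi$ also for the nef classes of $\oo_M(1)$ and $\oo_\ell(1)$ on $M$. They satisfy $\xi^2=0$ and $h^{n+2}=h^{n+1}\xi=d$. Take $B=h+t\xi$ with $t=\delta_{n-1}/\delta_n$. Then
\[
B^{n+2}\ge(n+2)\,t\,d,\qquad B\cdot\Gamma=2\delta_{n-1}.
\]
Lemma \ref{volume} now yields
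\[
(n+2)\,d\,\frac{\delta_{n-1}}{\delta_n}\cdot\Big(\frac{\delta_{n-1}}4\Big)^{n}\cdot\frac{L_2\cdot\Gamma}{n+1}\ \le\ (2\delta_{n-1})^{n+2},
\]
which implies the assertion.
\end{proof}

\section{The degree of the ramification divisor}\label{ram}

It remains to bound $L_2\cdot\Gamma=L_2\cdot\xi^{2n}$ from below. Put
\[
r=\frac{\omega_1}{d}\ge1,\qquad D=\frac1rL,\qquad K_n=(2n+1)\,9^n .
\]
Thus $D$ is a nef $\mathbb Q$-divisor on $X$ with $DH^{n-1}=d$.

\begin{proposition}\label{degree}
We have $\delta_{n-1}\le K_n\,\big(2\,D_2\cdot\xi^{2n}+\delta_n\big)$.
\end{proposition}

\begin{proof}
Put $e_a=D^aH^{n-a}/d$ for $0\le a\le n$, and $e_a=0$ for $a>n$. Then $e_0=e_1=1$, and $0\le e_a\le1$ by \eqref{hodge}. By \eqref{push},
\begin{equation}\label{products}
D_1^aD_2^b\,h^{2n+1-a-b}=d^2e_ae_b\qquad(a+b\le2n).
\end{equation}
Consider the nef classes $B=D_1+D_2+\xi$ and $B_0=D_1+D_2+h$ on $\widetilde J$.

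\smallskip
\textbf{Claim A:} $B^{2n+1}\ge d^2$.

The class $D_2-D_1$ restricts to zero on $G$. So in any product containing this factor we may replace $\xi$ by $h$. For $1\le a\le n$, formula \eqref{products} gives
\[
D_1^aD_2\,\xi^{2n-a}\ \ge\ D_1^a(D_2-D_1)\,\xi^{2n-a}=D_1^a(D_2-D_1)\,h^{2n-a}=d^2(e_a-e_{a+1}).
\]
The products on the left are distinct terms in the expansion of $B^{2n+1}$, all of whose terms are non-negative. Summing over $a$, we get
\[
B^{2n+1}\ge d^2(e_1-e_{n+1})=d^2.
\]

\smallskip
\textbf{Claim B:} $B^{2n}h\le9^nd^2$.

The classes $B$, $B_0$ and $h$ are nef, and $B_0-B=G$ is effective. Hence $B^{2n}h\le B_0^{2n}h$. Expanding the right-hand side gives $3^{2n}$ products, each at most $d^2$ by \eqref{products}.

\smallskip
Now apply \eqref{siu} on $\widetilde J$ with $A=h$ and $C=\xi$. By the two claims,
\[
d^2\,\delta_{n-1}\le(2n+1)\,9^nd^2\,(B\cdot\xi^{2n}).
\]
By the symmetry $\iota$, we have $B\cdot\xi^{2n}=2D_2\cdot\xi^{2n}+\delta_n$. This completes the proof.
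\end{proof}

Together with Proposition \ref{key}, this gives an alternative suited to induction on the dimension.

\begin{proposition}\label{alternative}
Let $X\subseteq\pp^N$ be smooth of dimension $n\ge1$, with $\dim\Sec(X)=2n+1$. Then
\[
\delta_n\ \ge\ \frac1{2K_n}\,\min\Big\{\delta_{n-1},\ \frac{\omega_1}{8^{\,n+1}}\Big\}.
\]
\end{proposition}

\begin{proof}
A general projection to $\pp^{2n+1}$ embeds $X$ and preserves the $\omega_k$ and $\delta_k$. So we may work in the situation of Notation \ref{setup}.

Suppose that $\delta_n<\delta_{n-1}/(2K_n)$. Proposition \ref{degree} then gives $D_2\cdot\Gamma\ge\delta_{n-1}/(4K_n)$. Proposition \ref{key} applies as well. Since $L=rD$, it yields
\[
\delta_n\ge\frac{d}{2^{3n+2}}\cdot\frac{r}{4K_n}=\frac1{2K_n}\cdot\frac{\omega_1}{8^{\,n+1}}.\qedhere
\]
\end{proof}

\section{Lower bounds for apparent double points}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
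$(1)$ By Lemma \ref{dpf}, we have $\delta_0\ge\delta_1\ge\dots\ge\delta_n>0$. So Proposition \ref{alternative} applies to every general linear section $X_k$ with $1\le k\le n$. These sections all have the same $\omega_1$, and therefore
\[
\delta_k\ge\frac1{2K_k}\min\Big\{\delta_{k-1},\ \frac{\omega_1}{8^{\,n+1}}\Big\}\qquad(1\le k\le n).
\]
Moreover $\delta_0=\delta_1+\omega_1\ge\omega_1$. By induction on $k$, we obtain
\[
\delta_n\ge\frac{\omega_1}{8^{\,n+1}}\prod_{k=1}^n\frac1{2K_k}.
\]
Since $2K_k=2(2k+1)9^k\le64^k$, the product is at least $8^{-n(n+1)}$. Hence
\begin{equation}\label{final}
2\nu(X)=\delta_n\ge c_n\,\omega_1=2c_n(g+d-1).
\end{equation}

\smallskip
\noindent$(2)$ If $\delta_n\ge d^2/2$, then $\nu(X)\ge d^2/4$ and we are done. Suppose that $\delta_n<d^2/2$. By \eqref{chern} and \eqref{hodge}, we have $\omega_k\le L^kH^{n-k}\le r^kd$. Since $r\ge1$, Lemma \ref{dpf} gives
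\[
\frac{d^2}2<\omega_0+\dots+\omega_n\le(n+1)\,r^nd .
\]
As $2n+2\le4^n$, it follows that $r\ge d^{1/n}/4$. Thus $\omega_1=rd\ge d^{1+1/n}/4$, and the assertion follows from \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entry}]
Let $z\in\Sec(X)$ be general. The fiber $F=\sigma^{-1}(z)$ is smooth of pure dimension $n-k$. Since $z\notin X$, the vector $u$ does not vanish on $F$. Hence $h|_F=H_1|_F$.

The variety $X$ is non-degenerate of codimension at least two, so by the trisecant lemma a general secant line meets it in only two points. Therefore the first projection maps $F$ birationally onto $\Sigma_z$. It follows that
\[
\delta_k=h^{n-k}\xi^{n+k+1}=\deg\Sec(X)\cdot\deg\Sigma_z>0 .
\]
By Lemma \ref{dpf}, the general linear section $X_k$ is not secant defective, and $\delta_k=2\nu(X_k)$. It has the same degree and sectional genus as $X$. We conclude by applying Theorem \ref{main} to $X_k$.
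\end{proof}

\section{Sharpness of the order of growth}\label{sharpness}

\begin{proposition}\label{sharp}
For every $n\ge1$, there are smooth $n$-folds $X$ of arbitrarily large sectional genus with $\dim\Sec(X)=2n+1$ and
\[
\nu(X)\le 2\cdot3^{\,n+1}\,g .
\]
\end{proposition}

\begin{proof}
Let $W$ be the third Veronese embedding of $\pp^{n+1}$, which has degree $3^{n+1}$. Let $X\subseteq W$ be a smooth section by a hypersurface of degree $m$. Any four distinct points of $W$ are linearly independent, so two distinct secant lines of $X$ do not meet outside $X$. Hence $\dim\Sec(X)=2n+1$.

We have $d=3^{n+1}m$, and adjunction gives $2g=3^{n+1}m^2+O(m)$. By Lemma \ref{dpf},
\[
\nu(X)\le d^2/2=3^{n+1}g+O(m).
\]
This proves the assertion for large $m$.
\end{proof}

\begin{remark}
Theorem \ref{main}(1) gives a lower bound of order $d^2$ whenever $g\ge\varepsilon d^2$ for a fixed $\varepsilon>0$. The general loss in Theorem \ref{main}(2) occurs in Proposition \ref{key}. There only the largest slope is compared with the ramification divisor, and the others are estimated by Lemma \ref{slopes}. A lower bound of order $d\,\delta_{n-1}^{\,n+1}$ for the product of all the slopes would give $\delta_n$ a lower bound of order $d^2$ by the same argument. We have not proved such an estimate.
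\end{remark}

\begin{thebibliography}{99}

\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001).

\bibitem{CMR} C. Ciliberto, M. Mella and F. Russo, \emph{Varieties with one apparent double point}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem{CR} C. Ciliberto and F. Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. \textbf{200} (2006).

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem{Edge} W. L. Edge, \emph{The number of apparent double points of certain loci}, Proc. Cambridge Philos. Soc. \textbf{28} (1932).

\bibitem{FOV} H. Flenner, L. O'Carroll and W. Vogel, \emph{Joins and intersections}, Springer, 1999.

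\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Har} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{88} (1968).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{LX} B. Lehmann and J. Xiao, \emph{Correspondences between convex geometry and complex geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem{Ott} J. C. Ottem, \emph{On subvarieties with ample normal bundle}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{Rus} F. Russo, \emph{On a theorem of Severi}, Math. Ann. \textbf{316} (2000).

\bibitem{Sev} F. Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901).

\bibitem{Zak} F. L. Zak, \emph{Castelnuovo bounds for higher-dimensional varieties}, Compos. Math. \textbf{148} (2012).

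\end{thebibliography}

\end{document}
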